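# Sparse Linear Regression with a Corrupted Design Is Hard at Every Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse linear regression when an adversary replaces a fraction $\varepsilon$ of the observations, design vectors included. The covariance of the design is unknown. The design has light tails on the cone of approximately sparse directions that governs the Lasso and Slope. Under this assumption, corrupted responses can be handled by a linear program. Corrupted design vectors can be handled, inefficiently, with $O(s\log(ep/s))$ observations. We prove that the second task cannot be performed efficiently at *any* polynomial sample size. If the planted clique conjecture holds, no polynomial-time estimator has prediction error bounded by a constant multiple of the noise level, however small the fixed contamination level. This holds for Gaussian noise, for designs with sub-exponential tails on the cone, and for estimators that may return a dense vector. Under a bipartite form of the conjecture, it holds for sub-Gaussian tails on the cone. Previously known barriers for this problem disappear once the sample size exceeds about $s^2$.

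## 1. Introduction

Let $(X_1,y_1),\dots,(X_n,y_n)$ be independent copies of a pair $(X,y)\in\mathbb R^p\times\mathbb R$ with

$$y=X^T\beta^*+\sigma\xi . \tag{1.1}$$

Here $\beta^*$ has at most $s$ non-zero coordinates, $X$ has unknown covariance matrix $\Sigma$, and $\xi$ is independent of $X$. An adversary who knows the model and the sample changes at most $\varepsilon n$ observations. We speak of *response corruption* if only the $y_i$ may be changed, and of *full corruption* if whole pairs may be changed. Errors are measured in the prediction norm $\|u\|_\Sigma=(u^T\Sigma u)^{1/2}$.

Response corruption is well understood. For sub-Gaussian designs, Minsker, Ndaoud and Wang [18] showed that one tuning-free convex program is nearly minimax optimal, extending the work of Dalalyan and Thompson [6]. Its guarantee needs only a restricted eigenvalue condition on $\Sigma$.

For full corruption, the efficient methods known to us that tolerate a constant $\varepsilon$ need about $s^2$ observations or more. They also need knowledge of $\Sigma$, or assumptions that involve non-sparse directions [2, 3, 9, 16, 20]. There is strong evidence that the sample size $s^2$ is necessary [5]. It is natural to hope that it is the only price, so that the additional assumptions could be removed by collecting more data.

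We show that this hope is false, conditionally on standard hardness conjectures. Suppose that $\Sigma\succeq I_p$ and that $X^Tu$ has light tails for every $u$ in the cone of approximately $s$-sparse vectors. Then:

**(a)** Under response corruption, a linear program attains the error $\sigma\big(\sqrt{s\log (ep)/n}+\varepsilon\log(e/\varepsilon)\big)$. Under full corruption, an inefficient estimator attains $\sigma\big(\sqrt{s\log(ep/s)/n}+\varepsilon\big)$.

**(b)** Under full corruption, fix any $\varepsilon>0$ and $R\ge1$. A polynomial-time estimator with error $R\sigma$, using any polynomial number of observations, would detect planted cliques of size $m^\gamma$ in random graphs on $m$ vertices for every $\gamma>0$. This holds for designs that are sub-exponential on the cone.

**(c)** If only a fixed number of moments is assumed on the cone, the same conclusion holds with $\varepsilon=p^{-c}$ and $R=p^{c}$.

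**(d)** Under a bipartite planted clique hypothesis, the impossibility in (b) extends to designs that are sub-Gaussian on the cone.

Statements (b)–(d) are the contribution of this paper. Statement (a) follows from standard arguments and is included to show that the obstacle is purely computational.

### 1.1. Structure of the paper

Section 1.2 fixes the notation. Section 2 states the assumptions and results and explains the reduction. Section 3 compares the results with earlier work and lists their limitations. Appendix A contains auxiliary facts, and Appendix B contains the proofs.

### 1.2. Notation

The letters $C,c$ denote positive constants, absolute unless stated otherwise, whose values may change from line to line. For a random variable $Z$ we write $\|Z\|_{L_t}=(\mathbf E|Z|^t)^{1/t}$. For $u\in\mathbb R^p$, let $|u|_{(1)}\ge\dots\ge|u|_{(p)}$ be the sorted absolute values of its coordinates, and set

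$$\|u\|_\lambda=\sum_{j=1}^p\sqrt{\log(ep/j)}\;|u|_{(j)} .$$

We assume throughout that $2s\le p$ and $0<\varepsilon\le 1/2$.

## 2. Main results

For $A\ge 6$, define the cone

$$\mathcal C(s,A)=\Big\{u\in\mathbb R^p:\ \|u\|_\lambda\le A\sqrt{s\log(ep/s)}\,\|u\|_2\Big\}.$$

It contains all $2s$-sparse vectors. It also contains the cone on which the restricted eigenvalue condition of [18] is imposed.

**Assumption 1.** The noise $\xi$ is symmetric, has a continuous distribution, and satisfies $\Pr(|\xi|\le t)\ge\frac12\min(t,1)$ for all $t>0$.

No moments of $\xi$ are required. All our lower bounds use standard Gaussian noise.

**Assumption 2.** The vector $X$ is centered, $\Sigma\succeq I_p$, and $\Sigma_{jj}\le 4$ for all $j$.

Dividing $X$ by $2$ gives the normalization of [18], with restricted eigenvalue at least $1/4$.

**Assumption 3.** For some $\alpha\in\{1,2\}$ and $\tau\in[4,\infty]$,

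$$\|X^Tu\|_{L_t}\le 3\,t^{1/\alpha}\|u\|_\Sigma\qquad\text{for all }u\in\mathcal C(s,A)\text{ and all finite } t\in[2,\tau].$$

Let $\mathcal D_{\alpha,\tau}(A)$ be the class of laws satisfying Assumptions 2 and 3. Thus $\mathcal D_{2,\infty}(A)$ consists of designs that are sub-Gaussian on the cone, and $\mathcal D_{1,\infty}(A)$ of designs that are sub-exponential on it.

### 2.1. Upper error bounds

**Theorem 2.1.** *Let Assumption 1 hold.*

*(a) Consider full corruption with a design in $\mathcal D_{1,4}(6)$. There is an estimator such that, with probability at least $1-\delta$,*

$$\|\widehat\beta-\beta^*\|_\Sigma\le C\sigma\left(\sqrt{\frac{s\log(ep/s)+\log(1/\delta)}{n}}+\varepsilon\right).$$

*(b) Consider response corruption with a design in $\mathcal D_{1,\infty}(6)$. Let $\widehat\beta$ minimize $\sum_i|y_i-X_i^Tb|$ subject to $\|b\|_1\le\|\beta^*\|_1$. With probability at least $0.9$,*

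$$\|\widehat\beta-\beta^*\|_\Sigma\le C\sigma\left(\sqrt{\frac{s\log(ep)}{n}}+\varepsilon\log\frac e\varepsilon\right).$$

*Each bound holds whenever the expression in parentheses is smaller than a sufficiently small absolute constant.*

### 2.2. Lower error bounds

Call an estimator *$(\varepsilon,R)$-robust on a class $\mathcal D$* if it uses $n=n(p,s)$ observations and satisfies

$$\Pr\big(\|\widehat\beta-\beta^*\|_\Sigma\le R\sigma\big)\ge 2/3 .$$

This must hold for all large $p$, all $s$, every design in $\mathcal D$, every $s$-sparse $\beta^*$, every $\sigma>0$, standard Gaussian $\xi$, and every adversary in the full corruption model.

The estimator may be randomized and may output any vector in $\mathbb R^p$. It is given $s$, $\sigma$, $\varepsilon$ and $\|\beta^*\|_1$. We call it *efficient* if its sample size and running time are bounded by a polynomial in $p$ of arbitrary degree. As is customary in average-case reductions, algorithms may perform real arithmetic and draw Gaussian variables.

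**Hypothesis 1 (planted clique).** There is $\gamma\in(0,1/2)$ for which no randomized polynomial-time test distinguishes the following two laws with error probabilities tending to zero: the random graph $G(m,1/2)$, and the same graph with a clique added on $\lceil m^\gamma\rceil$ uniformly chosen vertices.

The usual conjecture asserts this for every $\gamma<1/2$. One value of $\gamma$ suffices here.

**Theorem 2.2.** *Assume Hypothesis 1.*

*(a) For all fixed $\varepsilon\in(0,1/2]$, $R\ge1$ and $A\ge6$, no efficient estimator is $(\varepsilon,R)$-robust on $\mathcal D_{1,\infty}(A)$. The same holds on the smaller class $\mathcal D_{1,\infty}(A)\cap\mathcal D_{2,\,c\log p}(A)$, for some $c=c(\varepsilon,R,A,\gamma)>0$.*

*(b) For every finite $\tau\ge4$ there is $c=c(\tau,\gamma)>0$ such that no efficient estimator is $(p^{-c},p^{c})$-robust on $\mathcal D_{2,\tau}(p^{c})$.*

In the language of robust statistics, efficient estimators have breakdown point zero on these classes. By Theorem 2.1(a), the statistical breakdown point is bounded below by an absolute constant.

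To obtain sub-Gaussian moments of all orders, we use a rectangular version of the conjecture.

**Hypothesis 2 (bipartite planted clique).** For every fixed $q\in(0,1/2]$, no randomized polynomial-time test distinguishes the following two laws with error probabilities tending to zero: an $m\times 2m^3$ matrix of independent Bernoulli$(q)$ entries, and the same matrix with a uniformly chosen $\lceil m^{1/3}\rceil\times 2m$ submatrix set to one.

Both sides of the planted block are polynomially smaller than the square roots of the corresponding dimensions. This is the regime of the bipartite conjecture of Brennan and Bresler [5], who state it for $q=1/2$. We need it for small fixed $q$, which is formally a stronger assumption.

**Theorem 2.3.** *Assume Hypothesis 2. For all fixed $\varepsilon\in(0,1/2]$, $R\ge1$ and $A\ge6$, no efficient estimator is $(\varepsilon,R)$-robust on $\mathcal D_{2,\infty}(A)$.*

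**Remark 2.1.** The hard designs in Theorems 2.2(a) and 2.3 are well conditioned on sparse vectors. All their $2s$-sparse eigenvalues lie between $1$ and $C(R/\varepsilon)^2$. The adversary treats the observations independently, except that it stops if its budget would be exceeded.

### 2.3. Main ideas of the proofs

A reduction that turns rows of a random matrix into observations runs out of rows, and so it only proves hardness at a limited sample size. We use the rows to define a *distribution*, from which we can draw as many observations as the estimator requests. The relevant structure is the following.

**Definition.** Vectors $\phi_1,\dots,\phi_N\in\mathbb R^p$, a set $I\subset\{1,\dots,N\}$ and a vector $v$ form a *planted frame* with parameters $(s,A,k,\Lambda)$, where $k\le N$ is an integer, if:

- **(F1)** $\|\phi_i\|_\infty\le s^{-1/2}$ for all $i$;
- **(F2)** $v$ is $s$-sparse, $\|v\|_1=\sqrt s$, $\|v\|_2^2\le2$, and $\phi_i^Tv=1$ for $i\in I$;
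- **(F3)** $\sum_{i\notin I}(\phi_i^Tu)^2\le\Lambda\|u\|_2^2$ for all $u\in\mathcal C(s,A)$;
- **(F4)** $\big||I|-k\big|\le k^{2/3}$.

We will construct frames in which $k$ is a power of $p$, while $\Lambda$ is at most a power of $\log p$. Given $\varepsilon$ and $R$, put

$$\eta=\frac{\varepsilon}{100k},\qquad \rho=\frac{400R}{\varepsilon},\qquad L=\frac{\rho}{\eta k}=\frac{4\cdot10^4R}{\varepsilon^2},\qquad \sigma=\frac1{4R}. \tag{2.1}$$

Let $\zeta$ be a uniform sign, let $b_1,\dots,b_N$ be Bernoulli$(\eta)$, and let $G\sim N(0,I_p)$ and $\tilde\xi\sim N(0,1)$, all independent. The reduction draws its observations from the law of

$$\widetilde X=\zeta L\sum_{i=1}^N(\eta-b_i)\phi_i+G,\qquad \widetilde y=\zeta+\sigma\tilde\xi . \tag{2.2}$$

This requires no knowledge of $I$ or $v$. The clean design is obtained by setting $b_i=0$ for $i\in I$:

$$X=\zeta\Big(L\eta\sum_{i\in I}\phi_i+L\sum_{i\notin I}(\eta-b_i)\phi_i\Big)+G,\qquad \beta^*=v/\rho . \tag{2.3}$$

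Three features make the construction work.

- With probability $1-O(\varepsilon)$, no index of $I$ is selected. The centering terms then make $\widetilde X^T\beta^*$ close to $\zeta$, so the linear model holds.
- On the remaining event, the observation is a leverage point. These points cancel the correlation between $\widetilde X$ and $\widetilde y$ exactly.
- A direction of the cone can be aligned with only about $\Lambda$ of the other rows, and each row is selected with probability $\eta\ll 1/\Lambda$. The clean design therefore has light tails on the cone.

The next result makes this precise. For $u\in\mathbb R^p$, write $W(u)=L\sum_{i\notin I}(\eta-b_i)\phi_i^Tu$.

**Theorem 2.4.** *Consider a planted frame for which*

$$k\ge(200R/\varepsilon)^3,\qquad s\ge4\rho^2,\qquad L^2\eta\Lambda\le1 . \tag{2.4}$$

*(i) The design (2.3) satisfies Assumption 2. For all $u$ and all $t\ge2$,*

$$\|X^Tu\|_{L_t}\le(1+\sqrt t)\|u\|_\Sigma+\|W(u)\|_{L_t}.$$

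*(ii) The pair (2.2) can be coupled with a pair $(X,y)$ from model (1.1), with design (2.3) and standard Gaussian noise, so that the two differ with probability at most $\varepsilon/25$.*

*(iii) If $\|\widehat\beta-\beta^*\|_\Sigma\le R\sigma$, then the $k$ indices with the largest values of $\phi_i^T\widehat\beta$ include an element of $I$.*

It remains to build frames from a graph. Adjacency vectors do not suffice, because the clique is too small for (F3) to hold with a small $\Lambda$. We use products of $r$ adjacency signs as coordinates. The clique then occupies about $m^{\gamma r}$ coordinates, while the other rows form a bounded orthonormal system. The restricted isometry theorem of Rudelson and Vershynin yields (F3). Finally, we run the estimator on many disjoint blocks of vertices and test the resulting short lists against edges that have not been used.

## 3. Discussion and comparison to existing results

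**Response corruption.** Convex estimators for this model are analyzed in [6, 18]. Diakonikolas, Gao, Kane, Pensia and Xie [7] study the additional gain that clean covariates allow and the computational cost of that gain. Theorems 2.1(b) and 2.2(a) concern the same class of designs. Together they show that moving from response corruption to full corruption changes whether an efficient estimator exists at all.

**Full corruption.** Statistically optimal procedures based on regression depth [11] or on medians of means [15] are not known to be efficient. Efficient procedures for sparse problems appear in [3, 16, 20]. The closest hardness result for regression is due to Brennan and Bresler [5]. From a variant of the planted clique conjecture, they derive an $s^2$ sample barrier for Gaussian designs. That barrier cannot hold at all sample sizes, since Gaussian designs are tractable with enough data.

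Tractability extends to designs that are sub-Gaussian in *every* direction. Diakonikolas, Hopkins, Pensia and Tiegel [8] proved that such laws have sum-of-squares moment certificates. The algorithm of Bakshi and Prasad [2] then tolerates a constant $\varepsilon$ with polynomially many observations. Theorem 2.3 shows that the assumption on directions outside the cone cannot be dropped, although these directions play no statistical role. In the same spirit, our results indicate that certificates for sparse moments, as assumed in [9], cannot in general be replaced by the moment bounds themselves.

**Other barriers.** Hardt and Moitra [12] proved hardness of robust subspace recovery without moment assumptions. Hopkins and Li [13] obtained hardness of robust mean estimation for resilient laws from a non-standard form of the small-set expansion hypothesis. The gap of Zhang, Wainwright and Jordan [23] involves no outliers, but it requires a sparse output and a vanishing restricted eigenvalue. Our estimators may be dense, and $\Sigma\succeq I_p$.

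**Origin of the ideas.** Planted clique was linked to sparse eigenvalues by Berthet and Rigollet [4], and to restricted isometries by Wang, Berthet and Plan [22]. Indexing coordinates by tuples of vertices follows the graph products of [1, 17]. Summing many rows in order to lighten tails is related to the averaging step in [13]. The estimator in Theorem 2.1(a) is a form of the depth estimator of [11].

**Limitations.** The lower bounds are conditional, and they concern linear predictors and the prediction norm. The hard instances have $\|\beta^*\|_2=O(\varepsilon\sigma)$, so they say nothing about Euclidean error. We do not know whether Theorem 2.3 follows from Hypothesis 1 alone. The hard designs are heavy-tailed in some dense directions. Our results therefore do not settle the question of [13] on laws with finitely many bounded moments in *all* directions; see [14] for recent algorithmic progress on it.

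## Appendix A. Technical results

**Lemma A.1.** *Let $A\ge6$.*

*(i) If $\|u\|_1\le2\sqrt s\|u\|_2$, then $u\in\mathcal C(s,A)$.*

*(ii) If $u\in\mathcal C(s,A)$, then $\|u\|_1\le A\sqrt{s\log(ep)}\,\|u\|_2$.*

*(iii) For $g\sim N(0,I_p)$,*
$$\mathbf E\sup\{g^Tu:\ u\in\mathcal C(s,A),\ \|u\|_2=1\}\le3A\sqrt{s\log(ep/s)}.$$

*Proof.* Since $s!\ge(s/e)^s$, we have $\sum_{j\le s}\log(ep/j)\le2s\log(ep/s)$. Split the sum defining $\|u\|_\lambda$ at $j=s$. This gives

$$\|u\|_\lambda\le\sqrt{2s\log(ep/s)}\,\|u\|_2+\sqrt{\log(ep/s)}\,\|u\|_1,$$

which proves (i). Part (ii) follows from $\|u\|_1\le\|u\|_\lambda$.

For (iii) we argue as in [18, Appendix A]. Let $Y=p^{-1}\sum_je^{g_j^2/4}$, so that $Y\ge1$ and $\mathbf EY=\sqrt2$. From $j\,e^{|g|_{(j)}^2/4}\le pY$ we get $|g|_{(j)}^2\le4(1+\log Y)\log(ep/j)$. Hence $g^Tu\le2\sqrt{1+\log Y}\,\|u\|_\lambda$, and Jensen's inequality completes the proof. ∎

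**Lemma A.2.** *If $b$ is Bernoulli$(\eta)$ with $0<\eta<1$, then for all real $x$,*

$$\log\mathbf Ee^{x(b-\eta)}\le\min\Big\{\tfrac12\eta x^2e^{|x|},\ \frac{2x^2}{\log(1/\eta)}\Big\}.$$

*Proof.* The left side is at most $\eta(e^x-1-x)$, which gives the first bound.

If $|x|\le\frac12\log(1/\eta)$, the first bound is at most $\frac12\sqrt\eta\,x^2$. This implies the second bound because $\sqrt\eta\log(1/\eta)\le1$. Otherwise the left side is at most $|x|\le2x^2/\log(1/\eta)$. ∎

We also use two published results.

**Lemma A.3** (Rudelson and Vershynin [19]; see [10, Theorem 12.31]). *Let $\chi$ be a random vector in $\mathbb R^p$ with $\|\chi\|_\infty\le1$ and $\mathbf E\chi\chi^T=I_p$. Let $\chi_1,\dots,\chi_{N'}$ be independent copies of $\chi$, with $N'\ge Cs\log^4p$. For large $p$, with probability at least $1-1/p$,*

$$\sum_{i=1}^{N'}(\chi_i^Tu)^2\le2N'\|u\|_2^2\qquad\text{for all $s$-sparse }u.$$

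**Lemma A.4** (sub-Gaussian Chevet inequality [21, Theorem 8.7.1]). *Let $\Phi$ be an $N\times p$ matrix with independent centered entries whose sub-Gaussian norms are at most $\nu$. For every subset $T$ of the unit sphere,*

$$\mathbf E\sup_{u\in T}\|\Phi u\|_2\le C\nu\Big(\sqrt N+\mathbf E\sup_{u\in T}g^Tu\Big),\qquad g\sim N(0,I_p).$$

## Appendix B. Proofs of the main results

### B.1. Proof of Theorem 2.4

Put $\bar\phi=|I|^{-1}\sum_{i\in I}\phi_i$ and $\bar\rho=L\eta|I|=\rho|I|/k$. By (F4) and (2.4), $\bar\rho\in[\rho/2,2\rho]$. With this notation,

$$X^Tu=\zeta\big(\bar\rho\,\bar\phi^Tu+W(u)\big)+G^Tu. \tag{B.1}$$

**(i)** The vector $X$ is centered. Since $W(u)$ is centered and the variables in (B.1) are independent,

$$\|u\|_\Sigma^2=\bar\rho^2(\bar\phi^Tu)^2+L^2\eta(1-\eta)\sum_{i\notin I}(\phi_i^Tu)^2+\|u\|_2^2 . \tag{B.2}$$

Thus $\Sigma\succeq I_p$. Coordinate vectors belong to the cone by Lemma A.1(i). Hence (F1), (F3) and (2.4) give

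$$\Sigma_{jj}\le4\rho^2/s+L^2\eta\Lambda+1\le3 .$$

In the same way, $\|u\|_\Sigma^2\le(8\rho^2+2)\|u\|_2^2$ for $2s$-sparse $u$, which proves the eigenvalue claim in Remark 2.1.

By (B.2), both $\bar\rho|\bar\phi^Tu|$ and $\|u\|_2$ are at most $\|u\|_\Sigma$. Also $\|G^Tu\|_{L_t}\le\sqrt t\,\|u\|_2$. The moment bound follows from (B.1) and the triangle inequality.

**(ii)** Construct $X$ and $\widetilde X$ from the same $\zeta$, $G$ and $b_1,\dots,b_N$. They coincide unless $b_i=1$ for some $i\in I$. This event has probability at most $2k\eta=\varepsilon/50$.

By (F2), $\bar\phi^Tv=1$, so

$$X^T\beta^*-\zeta=\zeta\Big(\frac{|I|}k-1\Big)+\frac{\zeta W(v)+G^Tv}{\rho}.$$

The vector $v$ lies in the cone and $\|v\|_2^2\le2$. Therefore

$$\mathbf E\big(\zeta W(v)+G^Tv\big)^2\le2L^2\eta\Lambda+2\le4,\qquad \mathbf E|X^T\beta^*-\zeta|\le k^{-1/3}+2/\rho .$$

Conditionally on $(\zeta,G,b_1,\dots,b_N)$, couple $y\sim N(X^T\beta^*,\sigma^2)$ and $\widetilde y\sim N(\zeta,\sigma^2)$ maximally. Then $y-X^T\beta^*$ is $N(0,\sigma^2)$ and independent of $X$, as (1.1) requires.

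The total variation distance between $N(a,\sigma^2)$ and $N(a',\sigma^2)$ is at most $|a-a'|/(2\sigma)$. Consequently,

$$\Pr(y\ne\widetilde y)\le2R\big(k^{-1/3}+2/\rho\big)\le\frac{\varepsilon}{100}+\frac{\varepsilon}{100}.$$

Adding the two probabilities gives $\varepsilon/25$.

**(iii)** Let $w=\rho\widehat\beta$ and $\Delta=w-v$. Since $R\sigma=1/4$, we have $\|\Delta\|_\Sigma\le\rho/4$.

The first term of (B.2) gives $|\bar\phi^T\Delta|\le1/2$, so $\bar\phi^Tw\ge1/2$. Hence $\phi_i^Tw\ge1/2$ for at least one $i\in I$.

The second term of (B.2) gives

$$\sum_{i\notin I}(\phi_i^T\Delta)^2\le\frac{\rho^2}{16L^2\eta(1-\eta)}\le\frac{\eta k^2}8\le\frac k{800}.$$

By (F3) and (2.4),

$$\sum_{i\notin I}(\phi_i^Tv)^2\le2\Lambda\le\frac2{L^2\eta}=\frac{2\eta k^2}{\rho^2}\le\frac k{800}.$$

It follows that $\sum_{i\notin I}(\phi_i^Tw)^2\le k/200$. So at most $k/50$ indices outside $I$ satisfy $\phi_i^Tw\ge1/2$, and the $k$ largest values must include one with an index in $I$. ∎

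The reductions use Theorem 2.4 in the following form.

**Lemma B.1.** *Suppose that a planted frame satisfies (2.4) and that its design (2.3) belongs to a class on which $\widehat\beta$ is $(\varepsilon,R)$-robust. Run $\widehat\beta$ on $n$ independent draws from (2.2), and list the $k$ indices with the largest $\phi_i^T\widehat\beta$. This list meets $I$ with probability at least $0.62$.*

*Proof.* Couple the $n$ draws with a clean sample as in Theorem 2.4(ii). By Markov's inequality, more than $\varepsilon n$ pairs differ with probability at most $1/25$.

Consider an adversary that draws the coupled sample conditionally on the clean one, and substitutes it whenever at most $\varepsilon n$ pairs differ. This adversary is admissible. Hence, on the draws from (2.2), the estimator has error at most $R\sigma$ with probability at least $2/3-1/25>0.62$. Now apply Theorem 2.4(iii).

The side information needed by the estimator does not depend on $I$ or $v$, because $\|\beta^*\|_1=\sqrt s/\rho$. ∎

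### B.2. Proof of Theorem 2.2

Suppose that an efficient robust estimator exists. Let $\gamma$ be as in Hypothesis 1. We construct a test for cliques of size $K=\lceil m^\gamma\rceil$. All limits are taken as $m\to\infty$.

**Step 1: the test.** Set

$$r=\lceil2/\gamma\rceil,\quad m_0=\Big\lfloor\frac m{r+2}\Big\rfloor,\quad M=\lfloor K^{2/3}\rfloor,\quad N=\lfloor m_0/M\rfloor,$$

$$p=m_0^r,\quad s=\Big\lceil\tfrac32(Km_0/m)^r\Big\rceil,\quad k=\lfloor KN/m\rfloor .$$

Then $k$ and $M/k$ are both of order $m^{\gamma/3}$, and $\log p$ is of order $\log m$. For large $m$ we have $N\le s\le p/2$.

Fix disjoint sets of vertices $J_0,J_1,\dots,J_r$, each of size $m_0$, and $V_1,\dots,V_M$, each of size $N$. Let $a_{ij}\in\{0,1\}$ be the adjacency indicators. Index the coordinates of $\mathbb R^p$ by $J_1\times\dots\times J_r$. For a vertex $i$ in one of the blocks $V_h$, define

$$\phi_i(j_1,\dots,j_r)=s^{-1/2}\prod_{l=1}^r(2a_{ij_l}-1).$$

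For each block, run the procedure of Lemma B.1 on $(\phi_i)_{i\in V_h}$ with fresh randomness. If the estimator exceeds its time bound, stop it and use an arbitrary list.

Let $\mathcal L$ be the union of the $M$ lists, so that $|\mathcal L|=kM$. With $q=1/2$, declare that a clique is present if

$$\max_{j\in J_0}\ \sum_{i\in\mathcal L}(a_{ij}-q)\ \ge\ M/8 . \tag{B.3}$$

The test runs in time polynomial in $m$.

**Step 2: the null case.** The set $\mathcal L$ is independent of the edges incident to $J_0$. By Hoeffding's inequality, (B.3) has probability at most $m\exp(-M/(32k))$, which tends to zero.

**Step 3: each block is a planted frame.** Suppose now that a clique $Q$ is planted. By Chernoff's bound for the hypergeometric distribution, the following hold with probability tending to one:

- $|Q\cap J_l|=(1+o(1))Km_0/m$ for $l=0,\dots,r$;
- $\big||Q\cap V_h|-k\big|\le k^{2/3}$ for $h=1,\dots,M$.

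Condition on such a set $Q$. Let $S=\prod_{l=1}^r(Q\cap J_l)$, so that $s/2\le|S|\le s$. Put $v=\sqrt s\,\mathbf 1_S/|S|$. For a given block, put $I=Q\cap V_h$. Properties (F1), (F2) and (F4) are immediate.

For $i\notin Q$, the signs $2a_{ij}-1$ are independent and uniform. Distinct tuples give products over distinct sets of signs. Hence the vectors $\sqrt s\,\phi_i$, $i\in V_h\setminus I$, are independent copies of a vector $\chi$ as in Lemma A.3.

There are at most $N\le s$ of these vectors. For the purpose of the analysis, add independent copies until there are $N'=\lceil Cs\log^4p\rceil$. Lemma A.3 shows that, with probability at least $1-1/p$,

$$\sum_{i\in V_h\setminus I}(\phi_i^Tu)^2\le C\log^4p\,\|u\|_2^2\qquad\text{for all $s$-sparse }u .$$

Split an arbitrary $u$ into pieces of $s$ coordinates, in decreasing order of magnitude. The Euclidean norms of the pieces sum to at most $\|u\|_2+\|u\|_1/\sqrt s$. The triangle inequality and Lemma A.1(ii) now give (F3) with

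$$\Lambda=CA^2\log^5p .$$

**Step 4: the clean design belongs to the class.** Fix a unit vector $u\in\mathcal C(s,A)$ and write $W=W(u)$. By (F1) and Lemma A.1(ii),

$$|\phi_i^Tu|\le a:=A\sqrt{\log(ep)} .$$

By Theorem 2.4(i), it is enough to check (2.4) and to show that $\|W\|_{L_t}\le t^{1/\alpha}$ for the relevant $t$.

*Part (a).* Here $\rho$ and $L$ are constants and $\eta\le1/k$, so (2.4) holds for large $m$. Let $x_0=(\log k)/(2La)$. Then $x_0^2\ge c\log p$ for some $c=c(\varepsilon,R,A,\gamma)>0$. The first bound of Lemma A.2 gives

$$\log\mathbf Ee^{\pm x_0W}\le\tfrac12x_0^2L^2\eta\Lambda\,e^{x_0La}\le\tfrac12x_0^2L^2\Lambda\,k^{-1/2}\longrightarrow0 .$$

Thus $\mathbf Ee^{x_0|W|}\le3$ for large $m$. Using $z^t\le(t/e)^te^z$ for $z\ge0$, we obtain

$$\|W\|_{L_t}\le t/x_0\qquad\text{for all }t\ge2 .$$

The right side is at most $t$ for every $t$, and at most $\sqrt t$ when $t\le x_0^2$. The design therefore belongs to $\mathcal D_{1,\infty}(A)\cap\mathcal D_{2,\,c\log p}(A)$.

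*Part (b).* Take $c=\gamma/(30r\tau)$ and $R=A=1/\varepsilon=p^c$. Then $p^c\le m^{\gamma/(30\tau)}$ and $L=4\cdot10^4p^{3c}$. Since $k$ is of order $m^{\gamma/3}$ and $s$ is at least of order $m^2$, the first two conditions in (2.4) hold for large $m$. Moreover, both $L^2\eta\Lambda$ and $L^\tau\eta\Lambda a^{\tau-2}$ are at most

$$C_\tau\,k^{-1}p^{4c\tau}(\log p)^{C_\tau},$$

where $C_\tau$ depends only on $\tau$. This tends to zero because $p^{4c\tau}\le m^{2\gamma/15}$. In particular the third condition in (2.4) holds. By Rosenthal's inequality,

$$\mathbf E|W|^\tau\le C_\tau\Big[(L^2\eta\Lambda)^{\tau/2}+L^\tau\eta\Lambda a^{\tau-2}\Big]\le1$$

for large $m$. The design therefore belongs to $\mathcal D_{2,\tau}(p^c)$.

**Step 5: the planted case.** Given $Q$, the $M$ lists are independent, since they use disjoint sets of edges and separate randomness. By Steps 3 and 4 and Lemma B.1, each list meets $Q$ with probability at least $0.6$. Hence $|\mathcal L\cap Q|\ge M/2$ with probability tending to one.

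Fix $j\in Q\cap J_0$. The vertices of $\mathcal L\cap Q$ contribute at least $(1-q)M/2\ge M/4$ to the sum in (B.3). The remaining terms are independent and centered given $Q$ and $\mathcal L$. By Hoeffding's inequality, their sum is below $-M/8$ with probability at most $\exp(-M/(32k))$.

Thus (B.3) holds with probability tending to one. Together with Step 2, this contradicts Hypothesis 1. ∎

### B.3. Proof of Theorem 2.3

Suppose that an efficient robust estimator exists. We will choose $q=q(\varepsilon,R,A)\le1/2$ below and construct a test that contradicts Hypothesis 2.

Let $(a_{ij})$ be the input matrix and let $K=\lceil m^{1/3}\rceil$. Split the columns into two halves $J_0$ and $J_1$. Set

$$p=m^3,\quad s=\lceil3m/2\rceil,\quad M=\lfloor K^{2/3}\rfloor,\quad N=\lfloor m/M\rfloor,\quad k=\lfloor KN/m\rfloor .$$

Both $k$ and $M/k$ are of order $m^{1/9}$. Fix disjoint blocks $V_1,\dots,V_M$ of $N$ rows each, and define

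$$\phi_i(j)=\frac{a_{ij}-q}{(1-q)\sqrt s},\qquad j\in J_1 .$$

Form the list $\mathcal L$ and apply the test (B.3) as before. The analysis of the null case is unchanged.

In the planted case, let $Q$ and $Q'$ be the planted rows and columns. With probability tending to one, $|Q'\cap J_l|=(1+o(1))m$ for $l=0,1$, and $I=Q\cap V_h$ satisfies (F4) in every block. Condition on such $Q$ and $Q'$. Put $S=Q'\cap J_1$ and $v=\sqrt s\,\mathbf 1_S/|S|$. Then (F1) and (F2) hold.

For $i\notin Q$, the entries of $\sqrt s\,\phi_i$ are independent and centered. By the second bound of Lemma A.2, their sub-Gaussian norms are at most $C/\sqrt{\log(1/q)}$. Apply Lemma A.4, Lemma A.1(iii) and Markov's inequality, and recall that $N\le s$. In each block, (F3) then holds with probability at least $0.99$, with

$$\Lambda=\frac{CA^2\log m}{\log(1/q)} .$$

Conditions (2.4) hold for large $m$. For a unit vector $u$ in the cone, the second bound of Lemma A.2 gives

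$$\log\mathbf Ee^{xW(u)}\le\frac{2x^2L^2\Lambda}{\log(1/\eta)}\le\frac{CL^2A^2}{\log(1/q)}\,x^2\qquad\text{for all real }x .$$

The last inequality uses $\log(1/\eta)\ge\log k\ge\frac1{10}\log m$ for large $m$. It follows that

$$\|W(u)\|_{L_t}\le CLA\sqrt{t/\log(1/q)}\qquad\text{for all }t\ge2 .$$

The constant $L$ depends only on $\varepsilon$ and $R$. We can therefore fix $q$ so small that the right side is at most $\sqrt t$. By Theorem 2.4(i), the clean design belongs to $\mathcal D_{2,\infty}(A)$.

By Lemma B.1, each list meets $Q$ with probability at least $0.99\cdot0.62>0.6$. Step 5 of the previous proof now applies with any $j\in Q'\cap J_0$, which contradicts Hypothesis 2. ∎

### B.4. Proof of Theorem 2.1

For $u\in\mathcal C(s,6)$, Assumption 3 with $t=4$ and the Paley–Zygmund inequality give

$$\Pr\big(|X^Tu|\ge\|u\|_\Sigma/2\big)\ge c . \tag{B.4}$$

**(a)** For $s$-sparse $b$ and $2s$-sparse $u$, let

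$$f_{b,u}(x,y)=\operatorname{sign}(y-x^Tb)\operatorname{sign}(x^Tu).$$

Let $D(b)$ be the supremum over $u$ of the average of $f_{b,u}$ on the observed sample. Let $\widehat\beta$ minimize $D$ over $s$-sparse vectors. The minimum is attained because $D$ takes finitely many values.

The level sets of the functions $f_{b,u}$ are Boolean combinations of a bounded number of halfspaces with $O(s)$-sparse normals. Their VC dimension is at most $Cs\log(ep/s)$. Hence, with probability at least $1-\delta$, all clean averages are within

$$r_n=C\sqrt{\big(s\log(ep/s)+\log(1/\delta)\big)/n}$$

of their expectations. Corruption changes each average by at most $2\varepsilon$.

By symmetry of the noise, $\mathbf Ef_{\beta^*,u}=0$ for every $u$. Therefore $D(\widehat\beta)\le D(\beta^*)\le r_n+2\varepsilon$.

For any $s$-sparse $b$ and $u=\beta^*-b$, Assumption 1 and (B.4) give

$$\mathbf Ef_{b,u}=\Pr\big(\sigma|\xi|<|X^Tu|\big)\ge c\min\big(\|u\|_\Sigma/\sigma,\,1\big).$$

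Taking $b=\widehat\beta$, we obtain $c\min(\|\widehat\beta-\beta^*\|_\Sigma/\sigma,1)\le2r_n+4\varepsilon$. This proves the claim.

**(b)** The constraint implies that the error $\widehat\beta-\beta^*$ lies in the cone $\{u:\|u\|_1\le2\sqrt s\|u\|_2\}$. For $0<t\le\sigma$, let $U_t$ be the part of this cone on which $\|u\|_\Sigma=t$. By Lemma A.1(i), $U_t\subset\mathcal C(s,6)$. By Assumption 2, $\|u\|_1\le2t\sqrt s$ on $U_t$.

If the error exceeds $t$, convexity yields $u\in U_t$ at which the observed loss of $\beta^*+u$ is at most that of $\beta^*$. Put

$$z_i=X_i^Tu,\qquad \ell_i=|\sigma\xi_i-z_i|-|\sigma\xi_i| .$$

At a corrupted response, the difference of the losses is at least $-|z_i|\ge\ell_i-2|z_i|$. Hence, for every $h>0$,

$$0\ \ge\ \frac1n\sum_{i=1}^n\big[\ell_i-2(|z_i|-h)_+\big]-2\varepsilon h . \tag{B.5}$$

Choose $h=Ct\log(e/\varepsilon)$. The sub-exponential tail of $z_i$ gives $\mathbf E(|z_i|-h)_+\le\varepsilon t$. By Assumption 1 and (B.4),

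$$\mathbf E\ell_i=\mathbf E\int_0^{|z_i|}\Pr(\sigma|\xi|\le x)\,dx\ge ct^2/\sigma .$$

Each summand in (B.5) is a $3$-Lipschitz function of $z_i$ that vanishes at zero. The coordinates of $X$ are uniformly sub-exponential, and $n\ge\log(ep)$. Symmetrization, contraction and Bernstein's inequality therefore bound the expected uniform deviation of the average over $U_t$ by $Ct\sqrt{s\log(ep)/n}$.

By Markov's inequality, with probability at least $0.9$ the right side of (B.5) is at least

$$c\,t^2/\sigma-Ct\Big(\sqrt{s\log(ep)/n}+\varepsilon\log(e/\varepsilon)\Big)$$

for all $u\in U_t$. This is positive when $t$ equals the claimed bound with a sufficiently large constant, contradicting (B.5). ∎
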